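\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Sharp threshold for the suppression of aspect-ratio inversion\\ in a turbulent Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A turbulent condensate released from an elongated trap can expand without inverting its aspect ratio. Hydrodynamic models attribute this to distributed vorticity, but they assume the shape of the cloud and of its flow. Here we determine when the effect can occur in the full three-dimensional Gross-Pitaevskii equation. Let the release energy be $1+\varepsilon$ times the Thomas-Fermi energy of a cloud with the same widths. We prove a lower bound on the aspect ratio that holds for any arrangement of vortices and sound. For a long cloud it gives a final value of at least $1/\sqrt{2\varepsilon}$, so inversion is unavoidable for $\varepsilon<1/2$. The bound is sharp. In the Thomas-Fermi limit, states with quantized vortices perpendicular to the trap axis attain it at all times, and they never invert if $\varepsilon>1/2$. The corresponding critical number of vortices is $2^{3/10}\mu_0/\hbar\omega_z$, where $\mu_0$ is the chemical potential without vortices.

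\medskip
\noindent\textbf{Keywords:} quantum turbulence, time of flight, aspect ratio, Gross-Pitaevskii equation
\end{abstract}

\section{Introduction}

Much of what is known about atomic superfluids comes from images taken after free expansion. A condensate released from a cigar-shaped trap expands fastest in the tightly confined directions, so its aspect ratio starts below unity and ends above it. In the Thomas-Fermi (TF) regime this inversion is described by well-known scaling solutions \cite{CastinDum,Kagan}.

Turbulence can change this behavior. Henn \emph{et al.} observed that a condensate containing a vortex tangle kept a nearly constant aspect ratio in flight \cite{Henn}. The effect has since served as a signature of quantum turbulence in trapped gases \cite{Tsatsos}, and it has been compared with the propagation of optical speckle \cite{Tavares}.

An explanation was proposed by Caracanhas \emph{et al.} \cite{Caracanhas}, who used rotational hydrodynamics \cite{Cozzini} with uniform vorticity perpendicular to the trap axis. Integrating equations for three TF radii, they found that the inversion disappears when the vorticity is large enough. A later variational model included the energy of a tangle \cite{Caracanhas2}. Tsuchitani and Tsubota found a similar effect in two-dimensional Gross-Pitaevskii (GP) simulations with vortex pairs, but could not conclude how many vortices a three-dimensional cloud needs \cite{Tsuchitani}. Bradley \emph{et al.} derived exact equations for the widths, coupled to the rescaled GP field. They found aspect-preserving expansions of the ideal gas, and argued that interactions prevent exact preservation \cite{Bradley}.

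These studies leave two questions open. The first is how much excitation is needed to prevent inversion, when nothing is assumed about the tangle or its decay. The second is whether an interacting three-dimensional condensate with quantized vortices really avoids inversion for all times, as the models suggest.

In this paper we answer both questions by analytical arguments. We bound the aspect ratio of every GP solution from below. We then show that a hydrodynamic flow with uniform vorticity describes nearby GP solutions with an error that stays small for all times. For vortex lines perpendicular to the axis the two results match, which fixes the threshold. To our knowledge, neither the bound nor its sharpness has been obtained before.

\section{Description of a turbulent BEC}

We set the atomic mass to one and normalize the wave function to unity. After release at $t=0$,
\begin{equation}\label{gp}
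i\hbar\,\partial_t\psi=-\frac{\hbar^2}{2}\nabla^2\psi+g|\psi|^2\psi ,\qquad g=4\pi\hbar^2a_sN>0 ,
\end{equation}
where $a_s$ is the scattering length and $N$ the number of atoms. By a \emph{state} we mean any $\psi$ for which $\psi$, $\nabla\psi$ and $\bm r\psi$ are square integrable. It may contain any vortex lines, solitons or sound. For such data the solution exists for all times, stays in this class, conserves energy and obeys the virial identities \cite[Chap.~6]{Cazenave}.

We work in the center-of-mass frame and write $n=|\psi|^2$, $\bm p=-i\hbar\nabla$. The widths and the aspect ratio refer to the trap axes:
\begin{equation}
\sigma_\rho^2=\tfrac12\av{x^2+y^2},\qquad \sigma_z^2=\av{z^2},\qquad \A(t)=\sigma_\rho/\sigma_z,\qquad a=\A(0).
\end{equation}
The cloud is \emph{released at rest} if $\dot\sigma_\rho(0)=\dot\sigma_z(0)=0$. This allows arbitrary internal motion. The conserved release energy per atom is
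\begin{equation}\label{energy}
E=K_\rho+\tfrac12K_z+U,\qquad K_\rho=\tfrac12\av{p_x^2+p_y^2},\quad K_z=\av{p_z^2},\quad U=\frac g2\int n^2 .
\end{equation}
We compare it with the interaction energy $U_0$ of an axisymmetric TF cloud with the same initial widths:
\begin{equation}\label{eps}
E=(1+\varepsilon)U_0,\qquad U_0=\frac{\kappa}{\sigma_\rho^2(0)\,\sigma_z(0)},\qquad \kappa=\frac{15\,g}{4\pi\,7^{5/2}} .
\end{equation}
We will see that $\varepsilon\ge0$. This \emph{excess energy} counts all kinetic energy and all departures from the TF profile. It is fixed by the atom number, the scattering length, the widths in the trap and the release energy.

We also need the hydrodynamic flows with uniform vorticity. For a $3\times3$ matrix $F$ with $\det F>0$, define
\begin{equation}\label{tf}
\bm\xi=F^{-1}\bm r,\qquad U_F=\frac{\kappa}{\det F},\qquad q_F=\frac{U_F}{2}\left(7-|\bm\xi|^2\right),\qquad g\,n_F=\max(q_F,0).
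\end{equation}
Direct integration shows that the TF profile $n_F$ has unit norm, second moments $FF^T$ and interaction energy $U_F$. Together with the velocity $\bm v=M\bm r$, $M=\dot FF^{-1}$, it solves the continuity and Euler equations when
\begin{equation}\label{dyson}
\ddot F=U_F\,F^{-T}.
\end{equation}
These are the affine flows of Ovsyannikov and Dyson \cite{Ovsyannikov,Dyson,Sideris}. The distance of a state from such a flow is measured by
\begin{equation}\label{H}
H=\frac12\int|(\bm p-M\bm r)\psi|^2+D_F,\qquad
D_F=\frac g2\int(n-n_F)^2+\int n\,\max(-q_F,0).
\end{equation}
We put $\delta^2=H(0)/U_F(0)$. Vortex cores, disorder of the lines and sound all contribute to $\delta$. The \emph{TF limit} is $\hbar\to0$ at fixed $g$ and fixed trap, which after rescaling is the limit of large $\mu/\hbar\omega_\rho$.

\section{Threshold for the anomalous expansion of a turbulent condensate}

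Our results are the following three statements, proved in Sec.~\ref{theory}. The first involves no limit and no approximation beyond Eq.~(\ref{gp}).

\medskip\noindent\textbf{I. Lower bound for all states.}
\emph{Let $\beta^2=2a^2(1+\varepsilon)$ and $\tau=t\sqrt{U_0}/\sigma_z(0)$. If the cloud is released at rest and $\beta<1$, then for all $t\ge0$}
\begin{equation}\label{lower}
\A^2(t)\ \ge\ \frac{a^2+\eta\,\tau^2}{1+\pi a\tau/\sqrt\eta+2(1+\varepsilon-\eta)\,\tau^2},
\qquad \eta=1-\frac{\beta^2\ln(1/\beta)}{1-\beta^2}.
\end{equation}
\emph{For an arbitrary state, at rest or not,}
\begin{equation}\label{lower2}
\liminf_{t\to\infty}\A^2(t)\ \ge\ \frac{\eta'}{2(1+\varepsilon-\eta')},\qquad \eta'=1-\beta\left(\frac\pi2+\sqrt{1+\varepsilon}\right),
\end{equation}
\emph{whenever $\eta'>0$. In particular, a cloud released at rest with $a^2<1/3$ must invert if}
\begin{equation}\label{epsminus}
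\varepsilon<\frac12-\frac{9a^2}{4(1-3a^2)}\,\ln\frac1{3a^2}.
\end{equation}

Statement I also holds when the brackets include an average over experimental runs, with finite mean energy and widths. A statistically stationary turbulent ensemble is automatically at rest.

\medskip\noindent\textbf{II. Validity of distributed vorticity for all times.}
\emph{Let $F(t)$ be any solution of Eq.~(\ref{dyson}). There is a constant $c$, depending only on $g$, $F(0)$ and $\dot F(0)$, such that every state with $\delta\le1$ satisfies}
\begin{equation}\label{track}
\left|\frac{\av{(\bm e\cdot\bm r)^2}}{|F^T\bm e|^2}-1\right|\le c\,\delta
\qquad\text{\emph{for all $t\ge0$ and all directions $\bm e$.}}
\end{equation}
\emph{In the TF limit there are states with $\delta^2=O(\hbar\ln(1/\hbar))$ whose vorticity is carried by singly quantized lines.}

\medskip
Now take a trap with $\lambda=\omega_z/\omega_\rho<1$, and vorticity along $x$ as in Ref.~\cite{Caracanhas}. For a parameter $\chi>0$ define $w$ and $\nu$ by
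\begin{equation}\label{chi}
\chi=\frac{w^2}{\omega_z^2-w^2},\qquad \nu=\frac{w^2}{\omega_\rho^2-w^2}=\frac{\lambda^2\chi}{1+\chi-\lambda^2\chi}.
\end{equation}
The trap supports the steady flow $\bm v=w\,(0,-Yz/Z,\,Zy/Y)$, with rms widths given by
\begin{equation}\label{steady}
X^2=\frac{U_1}{\omega_\rho^2},\qquad Y^2=\frac{U_1(1+\nu)}{\omega_\rho^2},\qquad Z^2=\frac{U_1(1+\chi)}{\omega_z^2},\qquad U_1=\frac{\kappa}{XYZ}.
\end{equation}

\noindent\textbf{III. Non-inversion and sharpness.}
\emph{For each $\lambda$ and $\chi$ there is a constant $c$ such that every state with sufficiently small $\delta$ relative to this flow satisfies}
\begin{equation}\label{upper}
\A^2(t)\le(1+c\,\delta)\,\frac{1+\nu/2}{\chi}\qquad\text{\emph{for all $t\ge0$.}}
\end{equation}
\emph{Hence the inversion never occurs if $\chi>1+\nu/2$ and $\delta$ is small enough. Moreover, for every $\varepsilon>0$ there is a sequence of vortex states released at rest, with $a\to0$ and excess energy tending to $\varepsilon$, for which}
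\begin{equation}\label{curve}
\A^2(t)-\frac{\tau^2}{1+2\varepsilon\tau^2}\ \longrightarrow\ 0\qquad\text{\emph{uniformly in $t\ge0$.}}
\end{equation}

The curve in Eq.~(\ref{curve}) is also the $a\to0$ limit of the bound (\ref{lower}). It is therefore the smallest aspect ratio that a long cloud released at rest can have at each time, and \emph{the threshold for non-inversion is exactly $\varepsilon=1/2$}. The interaction energy $U_0$ is always released radially, half in each direction. To keep up, the axial motion needs a further $U_0/2$.

\section{Theory}\label{theory}

We begin with the conservation laws of the GP equation. With $\bm j=\mathrm{Re}(\psi^*\bm p\psi)$, they read
\[
\partial_tn+\nabla\cdot\bm j=0,\qquad
\partial_tj_k+\partial_l\left[\hbar^2\,\mathrm{Re}(\partial_k\psi^*\partial_l\psi)+\tfrac g2n^2\delta_{kl}\right]=\tfrac{\hbar^2}{4}\partial_k\nabla^2n .
\]
Multiplying by $r_kr_l$ and by $r_i$ and integrating gives the tensor form of the virial identities,
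\begin{equation}\label{moments}
\dot\Sigma=C+C^T,\qquad \dot C=P+U\,I,
\end{equation}
where $\Sigma_{kl}=\av{r_kr_l}$, $C_{kl}=\int r_kj_l$, $P_{kl}=\av{p_kp_l}$, and $I$ is the unit matrix. The diagonal components are the width equations of Ref.~\cite{Bradley}. For $s=\rho,z$ we have
\begin{equation}\label{virial}
\tfrac12\frac{d^2}{dt^2}\sigma_s^2=K_s+U,\qquad \dot\sigma_s^2\le K_s,
\end{equation}
the inequality being that of Cauchy and Schwarz.

Next, expanding the square in Eq.~(\ref{H}) gives $D_F=U+U_F-\int nq_F$, that is,
\begin{equation}\label{D}
D_F=U+\frac{U_F}{2}\left(\av{|\bm\xi|^2}-5\right)\ \ge 0 .
\end{equation}
For $F=\mathrm{diag}(\sigma_\rho,\sigma_\rho,\sigma_z)$ we have $\av{|\bm\xi|^2}=3$, so $U\ge\kappa/(\sigma_\rho^2\sigma_z)$. This is the known extremal property of the parabolic profile (see, e.g., Ref.~\cite{Lutwak}), and it shows that $\varepsilon\ge0$. Combined with Eq.~(\ref{virial}), it gives
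\begin{equation}\label{ineq}
\sigma_s\ddot\sigma_s\ \ge\ U\ \ge\ \frac{\kappa}{\sigma_\rho^2\sigma_z}.
\end{equation}
Equations (\ref{moments})--(\ref{ineq}) remain true for an ensemble average, and they are all that the proof of I uses.

\subsection*{Arbitrary turbulence}

Let $b=\sigma_\rho/\sigma_\rho(0)$ and $b_z=\sigma_z/\sigma_z(0)$. Measure energies in units of $U_0$, and let a prime denote the derivative with respect to $T=\tau/a$. Then $b''\ge1/(b^3b_z)$ and $b'^2\le K_\rho$. The idea is that the radial expansion is nearly complete before $b_z$ can grow.

Suppose that $b(0)=1$, $b'(0)\ge0$ and $b''\ge f/b^3$, where $f(T)$ decreases from $1$ to $0$. Then $b'\ge0$ and $b\ge1$ at all times. The radial energy $W=b'^2+f/b^2$ satisfies
\[
W(0)\ge1,\qquad W'\ge f'/b^2,\qquad \tfrac12(b^2)''\ge W .
\]
The first two relations and $b\ge1$ give $W\ge f$. Since $f$ decreases, the third then gives $b^2\ge1+f(T)T^2$. Inserting this in the second, we find
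\begin{equation}\label{W}
W(T)\ \ge\ 1-\int_0^\infty\frac{|f'|\,dT}{1+fT^2}\qquad\text{for all }T .
\end{equation}

Consider first a cloud released at rest. From $K_z+U\le2E$ and Eq.~(\ref{virial}) we have $b_z^2\le1+\beta^2T^2$. We may therefore take $f=(1+\beta^2T^2)^{-1/2}$, for which $fT^2=(1-f^2)/\beta^2f$. The integral in Eq.~(\ref{W}) becomes
\begin{equation}\label{loss}
\int_0^1\frac{\beta^2f\,df}{\beta^2f+1-f^2}\ \le\ \int_0^1\frac{\beta^2f\,df}{\beta^2f^2+1-f^2}=\frac{\beta^2\ln(1/\beta)}{1-\beta^2}=1-\eta .
\end{equation}
The second integral increases with $\beta$ and equals $1/2$ at $\beta=1$. Thus $W\ge\eta>1/2$ at all times, and $b^2\ge1+\eta T^2$. Energy conservation now limits the axial expansion:
\[
\frac{(b_z^2)''}{2a^2}=K_z+U=2E-2K_\rho-U\ \le\ 2E-2W+\frac f{b^2}\ \le\ 2(1+\varepsilon-\eta)+\frac1{1+\eta T^2}.
\]
Here we used $K_\rho\ge b'^2$ and $U\ge f/b^2$. Integrating twice gives
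\[
b_z^2\le1+\frac{\pi a^2T}{\sqrt\eta}+2a^2(1+\varepsilon-\eta)T^2 .
\]
Since $\A=ab/b_z$, this proves Eq.~(\ref{lower}). Its long-time limit exceeds one when $\varepsilon<\frac12-\frac32(1-\eta)$. For $\varepsilon<1/2$ we have $\beta^2<3a^2$, and the monotonicity of Eq.~(\ref{loss}) gives the condition (\ref{epsminus}).

For a general state we use $b_z'\le a\sqrt{K_z}\le\beta$, so that $b''\ge1/[(1+\beta T)b^3]$. Let $T_*\ge0$ be the first time at which $b'\ge0$. Before that time $b\le1$, hence $b''\ge1/(1+\beta T)$. Since $b'(0)\ge-\sqrt{1+\varepsilon}$, it follows that $\ln(1+\beta T_*)\le\beta\sqrt{1+\varepsilon}$. Consequently
\[
f_*\equiv\frac1{1+\beta T_*}\ge1-\beta\sqrt{1+\varepsilon},\qquad b_*\equiv b(T_*)\le1 .
\]
The rescaled width $\tilde b(S)=b(T_*+b_*^2S/\sqrt{f_*})/b_*$ obeys $\tilde b''\ge\tilde f/\tilde b^3$, with $\tilde f=1/(1+\tilde\beta S)$ and $\tilde\beta=\beta/\sqrt{f_*}$. Now $\tilde fS^2\ge(1-\tilde f)^2/\tilde\beta^2$, so the integral in Eq.~(\ref{W}) is at most $\pi\tilde\beta/2$. Letting $S\to\infty$, we obtain
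\[
b'(\infty)^2\ \ge\ f_*\left(1-\tfrac\pi2\tilde\beta\right)\ \ge\ \eta' .
\]
Both widths are convex with bounded slopes, so $\sigma_s/t\to\dot\sigma_s(\infty)$. Also $\dot\sigma_z^2\le2(E-\dot\sigma_\rho^2)$. This proves Eq.~(\ref{lower2}) and completes the proof of I.

\subsection*{Uniform vorticity in any direction}

We return to the original variables and fix a system of units. Below, $c$ denotes positive constants that depend only on $g$, $F(0)$ and $\dot F(0)$.

The proof of II uses the modulated energy method \cite{Brenier,LinZhang}. That method is standard on finite time intervals, and it has been applied to many-vortex limits with an incompressible outcome \cite{Serfaty}. Global stability of affine flows is known for the classical Euler equations under smooth perturbations \cite{Hadzic,Shkoller}. Here we need an estimate that allows quantized vortices and also holds as $t\to\infty$.

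We first show that the flow expands linearly in every direction; see Ref.~\cite{Sideris} for a general study of such asymptotics. Equation (\ref{dyson}) conserves $E_F=\frac12\tr(\dot F^T\dot F)+U_F$. Its solution is therefore global, with $\|F\|\le c(1+t)$. For a unit vector $\bm e$, the width $s=|F^T\bm e|$ obeys $s\ddot s\ge U_F$, as in Eq.~(\ref{ineq}). Since $\det F\le s\|F\|^2$,
\[
\ddot s\ \ge\ \frac{c}{s^2(1+t)^2}.
\]
Suppose that $\dot s\le0$ for all $t$. Then $s\le s(0)$, and integrating from $t$ to $\infty$ gives $\dot s\le-c/(1+t)$. This would make $s$ negative, which is impossible. So $\dot s$ becomes positive for each $\bm e$, and it then keeps increasing. By compactness of the unit sphere, $\dot s\ge c$ for all $\bm e$ after some common time. Hence $\|F^{-1}\|\le c/(1+t)$ and $\|\ddot F\|\le c(1+t)^{-4}$.

The matrix $(1+t)\dot F-F$ has the integrable derivative $(1+t)\ddot F$, so it is bounded. Multiplying it by $F^{-1}/(1+t)$, we obtain
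\begin{equation}\label{hubble}
\left\|M-\frac{I}{1+t}\right\|\le\frac{c}{(1+t)^2}.
\end{equation}

Next we compute $\dot H$. Put $G=(FF^T)^{-1}$. By Eq.~(\ref{D}), $H$ involves only the energy and the moments:
\[
H=E-\tr(MC)+\tfrac12\tr(M^TM\Sigma)+\tfrac12U_F\left[\tr(G\Sigma)-5\right].
\]
Equation (\ref{dyson}) gives $\dot M=U_FG-M^2$, $\dot G=-GM-M^TG$ and $\dot U_F=-U_F\tr M$. With Eq.~(\ref{moments}), the derivatives of the last three terms of $H$ are, in order,
\begin{align*}
&-U_F\tr(GC)+\tr(M^2C)-\tr(MP)-U\tr M,\\
&U_F\tr(M^TG\Sigma)-\tr(M^TM^2\Sigma)+\tr(M^TMC),\\
&-\tfrac12U_F\left[\tr(G\Sigma)-5\right]\tr M-U_F\tr(M^TG\Sigma)+U_F\tr(GC).
\end{align*}
Their sum is
\begin{equation}\label{Hdot}
\dot H=-\tr(M\Pi)-D_F\tr M,\qquad \Pi=P-MC-C^TM^T+M\Sigma M^T .
\end{equation}
The matrix $\Pi$ is the real part of the Gram matrix of the components of $(\bm p-M\bm r)\psi$. It is therefore nonnegative, and $H=\frac12\tr\Pi+D_F$. No regularity of the phase has been used, so Eq.~(\ref{Hdot}) holds through vortex reconnection and annihilation. Inserting Eq.~(\ref{hubble}),
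\begin{equation}\label{decay}
\dot H\le\left[-\frac2{1+t}+\frac c{(1+t)^2}\right]H,\qquad\text{so}\qquad H(t)\le\frac{c\,\delta^2}{(1+t)^2}.
\end{equation}

This decay freezes the widths in the coordinates $\bm\xi$. For a fixed unit vector $\bm u$, the continuity equation gives
\[
\frac d{dt}\av{(\bm u\cdot\bm\xi)^2}=2\int(\bm u\cdot\bm\xi)\;\bm u\cdot F^{-1}(\bm j-nM\bm r).
\]
Since $|\bm j-nM\bm r|\le|\psi|\,|(\bm p-M\bm r)\psi|$, it follows that
\[
\left|\frac d{dt}\av{(\bm u\cdot\bm\xi)^2}^{1/2}\right|\le\|F^{-1}\|\sqrt{2H}\le\frac{c\,\delta}{(1+t)^2},
\]
which is integrable in time.

At $t=0$ we have $\int|n-n_F|\,|\bm\xi|^2\le c\delta$. On the region $|\bm\xi|^2\le14$ this follows from the first term of $D_F$ by the Cauchy-Schwarz inequality. Outside it, $n_F=0$ and $|\bm\xi|^2\le-4q_F/U_F$, so it follows from the second term. Therefore $|\av{(\bm u\cdot\bm\xi)^2}-1|\le c\delta$ for all $t$ and all $\bm u$. Taking $\bm u$ parallel to $F^T\bm e$ gives Eq.~(\ref{track}).

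It remains to construct states with small $\delta$. We adapt the periodic trial functions of Ginzburg-Landau theory \cite{Sandier}. Write $\nabla\times(M\bm r)=2\bm\Omega$ at $t=0$, and choose the $x$ axis along $\bm\Omega$. In the $(y,z)$ plane take a square lattice through the origin, with the Feynman cell area $\ell^2=\pi\hbar/\Omega$. Let $\Phi(y,z)$ be a periodic solution of
\[
\nabla^2\Phi=2\pi\sum_{\text{sites}}\delta^{(2)}-\frac{2\pi}{\ell^2},
\]
where $\delta^{(2)}$ is the Dirac mass at a site. This function is even in $y$ and in $z$. By scaling, $|\nabla\Phi|\le c/d$, where $d$ is the distance to the nearest site.

The field $M\bm r+\hbar(0,-\partial_z\Phi,\partial_y\Phi)$ is irrotational away from the lattice lines, with circulation $2\pi\hbar$ around each. It thus equals $\hbar\nabla\theta$, with $e^{i\theta}$ single-valued. We take
\begin{equation}\label{state}
\psi=\mathcal N\left(\sqrt{n_F+\hbar}-\sqrt\hbar\right)\min(1,d/\hbar)\;e^{i\theta},
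\end{equation}
with $\mathcal N$ fixed by normalization. This function vanishes outside the TF ellipsoid, and
\[
|(\bm p-M\bm r)\psi|^2=\hbar^2\big|\nabla|\psi|\big|^2+\hbar^2|\psi|^2|\nabla\Phi|^2 .
\]
The ellipsoid meets $O(1/\hbar)$ cells. Each cell contributes $O(\hbar^2)$ from the core gradient and $O(\hbar^2\ln(\ell/\hbar))$ from $\nabla\Phi$. The gradient of the envelope contributes $O(\hbar)$ in total. The squared envelope differs from $n_F$ by $O(\sqrt\hbar)$, and the cores fill a volume $O(\hbar)$. Hence $\mathcal N^2=1+O(\sqrt\hbar)$ and $D_F=O(\hbar)$. Altogether $\delta^2=O(\hbar\ln(1/\hbar))$.

If $\bm\Omega=0$, we omit $\Phi$ and the core factor. In both cases the density is even and the current is odd in $\bm r$, so the state is centered. This proves II.

\subsection*{Vorticity perpendicular to the trap axis}

In the trap, Eq.~(\ref{dyson}) acquires the term $-\mathrm{diag}(\omega_\rho^2,\omega_\rho^2,\omega_z^2)F$. It is then solved by $\mathrm{diag}(X,Y,Z)$ times a rotation about $x$ through the angle $wt$, provided that Eq.~(\ref{steady}) holds. This is the steady flow of statement III. At release,
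\[
F(0)=\mathrm{diag}(X,Y,Z),\qquad \dot F_{yz}(0)=-wY,\qquad \dot F_{zy}(0)=wZ,
\]
and the other entries of $\dot F(0)$ vanish.

The matrix remains block diagonal in flight. With $k=U_FF_{xx}/\det F>0$, its $(y,z)$ block obeys
\begin{equation}\label{block}
\ddot F_{yy}=kF_{zz},\qquad \ddot F_{zz}=kF_{yy},\qquad \ddot F_{zy}=-kF_{yz},\qquad \ddot F_{yz}=-kF_{zy}.
\end{equation}
The four functions $F_{yy}$, $F_{zz}$, $F_{zy}$ and $-F_{yz}$ thus solve a linear system with positive coefficients and nonnegative initial data. All four are nonnegative, nondecreasing and convex. In particular $F_{zz}\ge Z$ and $\dot F_{zy}\ge wZ$. For the hydrodynamic flow this means
\[
\sigma_z^2=F_{zy}^2+F_{zz}^2\ge Z^2(1+w^2t^2),\qquad K_z=\dot F_{zy}^2+\dot F_{zz}^2\ge w^2Z^2 .
\]
The flow also obeys Eq.~(\ref{virial}), and its energy is $E_F=U_1+w^2(Y^2+Z^2)/2$. Therefore
\[
\tfrac12\frac{d^2}{dt^2}\sigma_\rho^2=E_F-\tfrac12K_z\ \le\ U_1+\tfrac12w^2Y^2=U_1\left(1+\frac\nu2\right)=\omega_\rho^2\sigma_\rho^2(0).
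\]
Its aspect ratio then satisfies
\begin{equation}\label{AF}
\A_F^2(t)\ \le\ a_F^2\,\frac{1+\omega_\rho^2t^2}{1+w^2t^2}
=\frac{a_F^2+(1+\nu/2)\,\tau_1^2}{1+\chi\,\tau_1^2}\ \le\ \frac{1+\nu/2}{\chi},
\end{equation}
where $\tau_1=t\sqrt{U_1}/Z$. The initial aspect ratio and the excess energy of the flow are given by
\begin{equation}\label{params}
a_F^2=\lambda^2\,\frac{1+\nu/2}{1+\chi},\qquad
1+\varepsilon_F=\left(1+\frac{\chi+\nu}{2}\right)\frac{U_1}{U_0},\qquad \frac{U_1}{U_0}=\frac{1+\nu/2}{\sqrt{1+\nu}} .
\end{equation}
Equations (\ref{track}) and (\ref{AF}) prove the bound (\ref{upper}).

For sharpness we use the vortex states (\ref{state}). They are released at rest, because $j_x=0$, $j_y$ is even in $y$, and $j_z$ is even in $z$. Their initial widths and energy differ from those of the flow by $O(\delta)$. Set $\chi=2\varepsilon$ and let $\lambda\to0$. For each $\lambda$, choose $\hbar$ so small that all the relative errors $O(\delta)$ are below $\lambda$.

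By Eq.~(\ref{params}), $a\to0$, the excess energy tends to $\varepsilon$, and $\tau_1/\tau\to1$. The lower bound (\ref{lower}) and the upper bound given by Eqs.~(\ref{track}) and (\ref{AF}) then both converge to $\tau^2/(1+2\varepsilon\tau^2)$, uniformly in time. This proves Eq.~(\ref{curve}) and completes the proof of III.

\subsection*{Comparison with earlier models}

The threshold can be expressed as a number of vortex lines. The TF radii are $\sqrt7$ times the rms widths, and $2\Omega=w(Y^2+Z^2)/YZ$, so $N_V=7w(Y^2+Z^2)/2\hbar$. Equation (\ref{steady}) gives $7U_1/2=\mu_0[(1+\chi)(1+\nu)]^{-1/5}$, with $\mu_0$ the TF chemical potential of the vortex-free cloud. For $\lambda\to0$,
\begin{equation}\label{NV}
N_V=\frac{\mu_0}{\hbar\omega_z}\,\chi^{1/2}(1+\chi)^{3/10},\qquad\text{so that}\qquad N_V^{\rm crit}=2^{3/10}\,\frac{\mu_0}{\hbar\omega_z}
\end{equation}
at $\chi=1$. In this limit, such arrays invert below the critical number by I, and never invert above it by III. The values $\lambda=1/9$ and $\mu_0=17\hbar(\omega_\rho^2\omega_z)^{1/3}$ of Ref.~\cite{Caracanhas} give $N_V^{\rm crit}\approx90$. This figure is an estimate, since Eq.~(\ref{NV}) is asymptotic.

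The energy threshold is already well located at this finite anisotropy. For $\lambda=1/9$ and $\chi=1.01$ we have $\nu\approx0.0062$, $a_F\approx0.078$ and $\varepsilon_F\approx0.508$, and the vortex states never invert in the TF limit. On the other hand, Eq.~(\ref{epsminus}) shows that every cloud released at rest with $a\le0.08$ and $\varepsilon\le0.44$ inverts.

Equation (\ref{block}) also corrects the model of Ref.~\cite{Caracanhas}, which keeps the principal axes fixed. A fixed-axis ellipsoid with $N_V$ lines and circulation tangent to its surface has angular momentum $\frac47\hbar N_VR_yR_z/(R_y^2+R_z^2)$ per atom. This cannot be conserved while $R_y/R_z$ changes. The true flow tilts, and a Taylor expansion of Eq.~(\ref{block}) gives
\[
\av{yz}=\frac{wU_1(Z^2-Y^2)}{3YZ}\,t^3+O(t^4).
\]
Rotation of the axes is familiar from other condensates with angular momentum \cite{Edwards,Cozzini}. It means that non-inversion along the trap axes need not preserve the three-dimensional shape.

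The value $1/2$ does not rely on this tilt. Take a diagonal, axisymmetric $F$ with zero initial radial velocity and $\dot\sigma_z(0)=\sqrt{2\varepsilon U_0}$. Convexity and energy conservation give $\dot\sigma_z\ge\sqrt{2\varepsilon U_0}$ and $\dot\sigma_\rho\le\sqrt{U_0}$. Hence $\A_F\le\max(a,1/\sqrt{2\varepsilon})$ at all times, and II carries this over to GP solutions. These clouds are released while stretching and start without vortices, so non-inversion alone does not establish vorticity.

Finally, a strictly constant aspect ratio is much harder to obtain than non-inversion, in line with the discussion in Ref.~\cite{Bradley}. For a cloud released at rest, Eq.~(\ref{virial}) shows that $\ddot\A(0)=0$ requires $K_\rho+U=a^2(K_z+U)$. Then $K_z\ge U(a^{-2}-1)$, and so $\varepsilon\ge(a^{-2}-1)/2$, which is $40$ for $a=1/9$. A stationary ensemble has $K_s+U=\omega_s^2\sigma_s^2$ in the trap, so it always starts with $\ddot\A(0)=a(\omega_\rho^2-\omega_z^2)>0$. The constant value reached by the vortex states is instead the plateau of Eq.~(\ref{curve}), at $wt\gg1$.

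\section{Conclusions}

We have determined the condition for the anomalous expansion of an elongated condensate within the full GP equation. Whatever the tangle and however it decays, a long cloud inverts unless its release energy is at least $3/2$ times the TF energy for its widths. More generally, a final aspect ratio $\A_\infty$ requires $\varepsilon\ge1/(2\A_\infty^2)$ in this limit. Vortex lines perpendicular to the axis attain this bound. The mechanism proposed in Ref.~\cite{Caracanhas} is therefore present in the GP equation, and it uses the least possible energy.

The lower bound has explicit constants and can be tested directly on measured or simulated widths. The converse is asymptotic. It takes the TF limit before the limit of a long cloud, and we have not evaluated how much disorder $\delta$ it tolerates at experimental parameters. An excess energy above $1/2$ is not sufficient for an arbitrary tangle, because the energy must end up in axial motion. Whether a given stirring protocol achieves this remains a dynamical question.

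\end{document}
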